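\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\begin{center}
\Large\textbf{Small jumps, intermittency and minimax rates for finite variance supOU processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Abstract:}
The limit law of an integrated supOU process depends on the Blumenthal--Getoor index of its L\'evy measure. For a L\'evy process observed at a fixed time step, this index can be estimated only at a logarithmic rate. We show that for supOU processes the rate is a power of the sample size, and we find the best possible exponent. The result holds with or without a Gaussian component and under both short-range and long-range dependence. The exponent is attained, up to an arbitrarily small loss, by an estimator which is given none of the parameters of the model. It is positive exactly when the integrated process is intermittent, and it is largest at an intermediate strength of dependence.

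\section{Introduction}

Superpositions of Ornstein--Uhlenbeck type (supOU) processes were introduced by Barndorff-Nielsen \cite{BN} as stationary models for volatility and turbulence. A supOU process $X$ has two ingredients. A L\'evy--Khintchine triplet $(a,b,\mu)$ fixes the marginal distribution, and a probability measure $\pi$ on the rates of mean reversion fixes the correlations. If $\pi((0,x])$ behaves like $x^\alpha$ near the origin, then the correlations decay like $t^{-\alpha}$.

Grahovac, Leonenko and Taqqu \cite{GLT} found the scaling limits of $X^*(t)=\int_0^tX(s)ds$ when the variance is finite. The limit is Brownian motion for $\alpha>1$, and fractional Brownian motion for $\alpha<1$ and $b>0$. For $\alpha<1$ and $b=0$ it depends on the Blumenthal--Getoor index $\beta$ of $\mu$. It is a stable L\'evy process if $\beta<1+\alpha$, and a $\beta$-stable process with dependent increments if $\beta>1+\alpha$. They also showed that $X^*$ is \emph{intermittent}, meaning that its high moments grow faster than the limit theorem suggests. The index $\beta$ plays the same role for general mixed moving averages \cite{GM}.

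These theorems are meant to be used for inference, and \cite{GLT} point out what stands in the way: the behavior of $\mu$ near the origin has to be estimated. This is a severely ill-posed problem. From $n$ increments of a L\'evy process at a fixed step, Belomestny \cite{Bel} obtained the minimax rate $(\log n)^{-\rho/\bar\beta}$ for $\beta$, and $(\log n)^{-\rho/2}$ when a Gaussian component is present. Here $\bar\beta$ is an upper bound for $\beta$, and $\rho\le\beta$ measures how fast $\mu$ approaches a stable L\'evy measure at the origin. Logarithmic rates also appear in the estimation of the L\'evy measure itself, for L\'evy processes \cite{NR} and for moving averages \cite{BPW}. In ordinary deconvolution with supersmooth errors, long-range dependence leaves such rates unchanged \cite{Kul}. Polynomial rates for $\beta$ are known when the sampling step tends to zero \cite{AJ,Rei,Bull,Mies}. The inference results for supOU processes that we know of \cite{STW,CS} concern moments and a parametric $\pi$.

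We have two aims:
\begin{enumerate}
\item[(i)] to determine how well $\beta$ can be estimated from $X(1),\dots,X(n)$,
\item[(ii)] to relate the answer to the limit theorems and to intermittency.
\end{enumerate}
Put $\gamma=2$ if $b>0$ and $\gamma=\beta$ if $b=0$. We prove that the minimax rate is $n^{-R+o(1)}$, where
\begin{equation}\label{R}
R=\frac{\rho}{2\rho+D-\beta},\qquad D=(1+\alpha)\max\Big\{2,\frac{\gamma}{\alpha}\Big\}.
\end{equation}
If $\pi$ is thinner at the origin than every power, then no polynomial rate is possible. This is also the case in which $X^*$ is not intermittent.

The following heuristic explains \eqref{R}. A jump with rate of mean reversion about $1/w$ stays in the data for about $w$ observations. Its size can therefore be measured with precision $w^{-h_0}$, where $h_0=\min\{1/2,\alpha/\gamma\}$. These long-lived jumps, which cause intermittency, occur with frequency $w^{-1-\alpha}$. The sample thus contains about $ny^{D-\beta}$ measurable jumps of size $y=w^{-h_0}$. Balancing the counting error $(ny^{D-\beta})^{-1/2}$ against the bias $y^\rho$ gives $n^{-R}$.

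There are two difficulties in the proof. When the limit of $X^*$ is a stable L\'evy process, block averages fluctuate too much to give precision $w^{-h_0}$. We use a nonlinear multiscale filter instead, and must then remove its bias to all orders. For the lower bound there is no usable likelihood and no Markov property. We show that the noise in the process can be redistributed so as to blur the size of each jump separately.

Several ingredients are borrowed. Estimating $\beta$ by a ratio of two counts is due to A\"it-Sahalia and Jacod \cite{AJ}. Bias correction by convolution powers was used by Duval \cite{Duv} for compound Poisson processes. Iterated robust smoothing goes back to Tukey (see \cite{AD}). We adapt by Lepski's method \cite{Lep}, and the lower bound uses moment matching as in \cite{LNS}. The gain from a few precise measurements has an analogue in heteroscedastic deconvolution \cite{DM}.

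Section \ref{s:pre} describes the model. The main theorems are stated in Section \ref{s:main} and compared with the limit theorems and intermittency in Section \ref{s:int}. Sections \ref{s:up}, \ref{s:low} and \ref{s:pint} contain the proofs.

\section{Preliminaries}\label{s:pre}

\subsection{The supOU process}
Let $\pi$ be a probability measure on $(0,\infty)$ and put
\[
\lambda(d\xi,ds)=\xi\,\pi(d\xi)\,ds,\qquad k_{\xi,s}(t)=e^{-\xi(t-s)}\1_{\{t\ge s\}}.
\]
The supOU process with characteristic quadruple $(a,b,\mu,\pi)$ is
\[
X(t)=\int_{(0,\infty)\times\R}k_{\xi,s}(t)\,\Lambda(d\xi,ds),
\]
where $\Lambda$ is a L\'evy basis with control measure $\lambda$ and triplet $(a,b,\mu)$. This is the definition in \cite{BN,GLT} after the substitution $s\mapsto\xi s$. Thus $X$ is the sum of a constant, a Gaussian process, and a compensated sum of functions $xk_{\xi,s}$ over the points $(x,\xi,s)$ of a Poisson process with intensity $\mu\otimes\lambda$.

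\subsection{The marginal distribution}
Let $0<\rho\le\bar\beta<2$ and $K\ge1$. The class $\mathcal C=\mathcal C(\rho,\bar\beta,K)$ consists of the triplets with $b\in\{0\}\cup[1/K,K]$ and $\int x^2\mu(dx)\le K$ for which
\begin{equation}\label{class}
|\mu-\mu^*|(\{|x|>y\})\le Ky^{\rho-\beta},\qquad 0<y\le1.
\end{equation}
Here $\beta\in[\rho,\bar\beta]$, and $\mu^*$ is a stable L\'evy measure with tails $c^+y^{-\beta}$ and $c^-y^{-\beta}$, where $1/K\le c^++c^-\le K$. No symmetry is assumed, and $\mu$ need not have a density. For all $y>0$ and $\theta\in[\beta-\rho,\beta]$ we have
\begin{equation}\label{tails}
\mu(\{|x|>y\})\le Cy^{-\beta},\qquad |\mu-\mu^*|(\{|x|>y\})\le Cy^{-\theta}.
\end{equation}

\subsection{The dependence structure}
Our only assumption on $\pi$ is that the limit
\begin{equation}\label{pi}
\alpha=\lim_{x\to0}\frac{\log\pi((0,x])}{\log x}\in(0,\infty]
\end{equation}
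exists. The value $\alpha=\infty$ includes measures vanishing near $0$, for instance the case of a single Ornstein--Uhlenbeck process. The correlation function is
\[
r(t)=\int e^{-\xi t}\pi(d\xi)=2\int k_{\xi,s}(0)k_{\xi,s}(t)\,d\lambda .
\]
If $\alpha<\infty$, then $r(t)=t^{-\alpha+o(1)}$ as $t\to\infty$, and for each fixed $c>0$,
\begin{equation}\label{band}
\pi((x^{1+c},x])=x^{\alpha+o(1)},\qquad x\to0.
\end{equation}

\subsection{Notation and auxiliary inequalities}
Constants $C,c>0$ and terms $o(1)$ may depend on $\pi$, on the class and on fixed auxiliary parameters. They are uniform over the triplets in the class, and $n$ is always large. We write $A\preceq B$ if $B-A$ is positive semidefinite. We use four known results.

\medskip\noindent\textbf{(A)} \cite{Chen} Let $V$ be an infinitely divisible vector with finite variance, Gaussian covariance $\Sigma$ and L\'evy measure $\nu$. Let $F$ be smooth and Lipschitz, and put $\cI(y)=\sup_z|F(z+y)-F(z)|$. If $\sup\langle\nabla F,\Sigma\nabla F\rangle\le v$ and $\int\cI^2d\nu\le v$, then $\Var F(V)\le2v$.

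\medskip\noindent\textbf{(B)} If in addition $\cI\le c$ holds $\nu$-a.e., then
\[
\PP(|F(V)-\E F(V)|>2x)\le2e^{-x^2/(2v)}+2\exp\Big\{-\frac{x}{2c}\log\Big(1+\frac{cx}{v}\Big)\Big\}.
\]
This is Gaussian concentration given the jumps, followed by the deviation inequality of Wu \cite{Wu}.

\medskip\noindent\textbf{(C)} Let $A$ be a sum, over the points of a Poisson process, of $n\times n$ matrices lying between $0$ and $cI$. If $\E A=I$, then $\PP(A\not\succeq I/2)\le ne^{-1/(8c)}$. If $\E A\preceq I/(2e)$, then $\PP(A\not\preceq I)\le n2^{-1/c}$. These are the matrix Chernoff bounds \cite[Theorem 1.1]{Tro}, which pass to Poisson sums by binomial approximation.

\medskip\noindent\textbf{(D)} \cite{Whi} If $G$ is continuous on $[0,Q]$ and all its $Q$-th differences with equal steps are bounded by $c$, then $G$ is uniformly within $C_Qc$ of a polynomial of degree less than $Q$.

\section{Rates of estimation}\label{s:main}

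An estimator is a measurable function of $X(1),\dots,X(n)$. Let $R$ be as in \eqref{R}, with $R=0$ if $\alpha=\infty$. We begin with the upper bound.

\begin{theorem}\label{t:up}
For every $\eps_0>0$ there are estimators $\widehat\beta_n$, depending only on $\eps_0$, with the following property. For every $\pi$ satisfying \eqref{pi} with $\alpha<\infty$ and every class $\mathcal C(\rho,\bar\beta,K)$,
\[
\sup_{(a,b,\mu)\in\mathcal C}\PP\big(|\widehat\beta_n-\beta|>n^{-R+\eps_0}\big)\to0,\qquad n\to\infty.
\]
\end{theorem}

The exponent cannot be improved, even locally in $\beta$ and even if $a$, $b$ and $\pi$ are known.

\begin{theorem}\label{t:low}
Let $\pi$ satisfy \eqref{pi} with $\alpha\in(0,\infty]$. Let $0<\rho\le\beta<\bar\beta<2$ and $b\in\{0,1\}$, and let $K$ be large enough in terms of $\beta$. For every $\eps_0>0$ and all large $n$ there are L\'evy measures $\mu_0$ and $\mu_1=\mu_{1,n}$, with all moments of order at least two finite, such that:
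\begin{enumerate}
\item[(i)] $(0,b,\mu_0)$ and $(0,b,\mu_1)$ belong to $\mathcal C(\rho,\bar\beta,K)$, with indices $\beta$ and $\beta+\Delta_n$, where $n^{-R-\eps_0}\le\Delta_n\to0$;
\item[(ii)] the total variation distance between the two laws of $(X(1),\dots,X(n))$ tends to $0$.
\end{enumerate}
Consequently every estimator errs by at least $n^{-R-\eps_0}/2$, with probability at least $1/2-o(1)$, under one of the two models.
\end{theorem}

The exponent takes four forms:
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
 &\alpha\le\gamma/2&\alpha\ge\gamma/2\\\hline
b>0&\dfrac{\rho}{2\rho+2+2/\alpha-\beta}&\dfrac{\rho}{2\rho+2+2\alpha-\beta}\\\hline
b=0&\dfrac{\rho}{2\rho+\beta/\alpha}&\dfrac{\rho}{2\rho+2+2\alpha-\beta}
\end{array}
\]
It tends to zero as $\alpha\to\infty$, because long-lived jumps become rare. It also tends to zero as $\alpha\to0$, because they hide each other. The maximum is at $\alpha=\gamma/2$. With a Gaussian component, $R$ is unchanged when $\alpha$ is replaced by $1/\alpha$, and the most favorable case is the border between short-range and long-range dependence.

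The theorems determine the exponent, but not the factor $n^{o(1)}$. The estimator is built for the asymptotic statement, and we make no claim about its behavior in moderate samples.

\subsection{Examples}
Let $\pi$ be a Gamma distribution with shape parameter $\alpha$, so that \eqref{pi} holds.

A tempered stable L\'evy measure with index $\beta\ne1$ satisfies \eqref{class} with $\rho=\min\{\beta,1\}$. For the inverse Gaussian subordinator ($\beta=1/2$) and $\alpha=1/2$ we get $R=1/7$. For $\beta=3/2$, $b=0$ and $\alpha=1/2$ we get $R=1/5$.

The normal inverse Gaussian L\'evy measure has $\beta=1$ and satisfies \eqref{class} for every $\rho<1$. For $\alpha=1/2$, every exponent below $1/4$ is attained. In none of these cases does the estimator use the parametric form of $\mu$ or $\pi$.

\section{Limit theorems and intermittency}\label{s:int}

The pilot estimators of Lemma \ref{l:pilot} below are consistent for $\alpha$, $\beta$ and $\gamma$. Away from the boundaries $\alpha=1$ and $\beta=1+\alpha$, they identify which of the four limit theorems of \cite{GLT} applies. Consistency is not enough to estimate the norming factor $n^{1-\alpha/\beta}$ of the $\beta$-stable limit. Even for known $\alpha$, this needs an error $o_\PP(1/\log n)$. The logarithmic rates quoted in the introduction do not give this, whereas Theorem \ref{t:up} with $\eps_0<R$ gives $n^{1-\alpha/\widehat\beta_n}/n^{1-\alpha/\beta}\to1$ in probability.

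Let $H$ be the self-similarity index of the limit of $X^*$. In three of the four regimes $h_0=1-H$, so that $D=(1+\alpha)/(1-H)$. In the stable L\'evy regime, $1-H=\alpha/(1+\alpha)$ is strictly smaller than $h_0$. Accordingly, for $b=0$ the rate changes form on the line $\beta=2\alpha$, and not on the line $\beta=1+\alpha$ where the limit law changes.

We turn to the scaling function $\tau(q)=\lim_{T\to\infty}\log\E|X^*(T)|^q/\log T$. For regularly varying $\pi$, the first part of the next statement is in \cite{GLST}.

\begin{proposition}\label{p:int}
Assume \eqref{pi}. Suppose that $\mu\ne0$, that $X(0)$ has all moments and that $\E X(0)=0$. If $\alpha<\infty$, then $\tau(q)=q-\alpha$ for all even $q>2\alpha$. If $\alpha=\infty$, then $\tau(q)=q/2$ for all even $q$.
\end{proposition}

Intermittency means that $\tau(q)/q$ is strictly increasing for large $q$, so it occurs exactly when $\alpha<\infty$. Together with Theorems \ref{t:up} and \ref{t:low}, this shows that under \eqref{pi}, \emph{the Blumenthal--Getoor index can be estimated at a polynomial rate if and only if the integrated process is intermittent}.

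\section{Proofs related to the upper bound}\label{s:up}

Fix $\eps_0\in(0,1)$ and $\eps\in(0,\eps_0/4)$. Constants implied by $O(\eps)$ in this section depend only on $\eps_0$. We first study an estimator with two tuning parameters $h\in[\eps,1/2]$ and $\omega\in[\eps,1-2\eps]$. Up to the end of Proposition \ref{p:fixed} we assume that
\begin{equation}\label{tuning}
\alpha\le1/\eps_0,\quad\rho\ge\eps_0,\quad h\gamma\le\alpha,\quad R_\omega:=\tfrac12\big(1-\omega(1+\alpha-h\beta)\big)\ge0.
\end{equation}

\paragraph{The filter.} Put
\[
\delta=\eps\eps_0/5,\quad L=\lceil2/\delta\rceil,\quad m=\lceil n^{\omega/L}\rceil,\quad v_\ell=m^\ell,\quad u_\ell=n^\eps v_\ell^{-h},\quad w=v_L .
\]
Then $m\le2n^{\delta/2}$ and $w\sim n^\omega$. For $0\le\ell\le L$, split $\{1,\dots,w\}$ into consecutive \emph{cells of level $\ell$}, each of length $v_\ell$. Let $f$ be smooth and odd, with $0\le f'\le1$, $f(x)=x$ on $[0,1]$ and $f=2$ on $[3,\infty)$. Put $f_\ell(x)=u_\ell f(x/u_\ell)$. For $z\in\R^w$ define $Y_{\{t\}}(z)=z(t)$, and for a cell $I$ of level $\ell\ge1$,
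\[
Y_I(z)=\frac1m\sum_{J\subset I,\ J\text{ of level }\ell-1}f_{\ell-1}(Y_J(z)).
\]
Each $Y_I$ is odd, and its partial derivatives lie in $[0,\1_I(t)/v_\ell]$. Write $Y$ for the function of the top cell and put $\Phi=\psi(Y/u_L)$. Here $\psi:\R\to[0,1]$ is smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. By the chain rule, the $j$-th derivative of $\Phi$, as a multilinear form for the maximum norm, is bounded by $C_ju_L^{-j}\le C_jn^{j/2}$.

\paragraph{The estimator.} Let $M=\lceil5/\eps\rceil$, $W=\lceil n^\eps\rceil w$ and $t_0=W-(M+1)w$. Define vectors in $\R^w$ by
\[
Z_i(t)=\sum_{j=0}^M(-1)^j\binom MjX(iW+t_0+t+jw),\qquad U_i=Z_{2i-2}-Z_{2i-1}.
\]
Let $Q$ be an integer, fixed after Lemma \ref{l:diff}. Put $N=\lfloor n/(2QW)\rfloor$, $c_j=(-1)^{j-1}\binom Qj/j$ and
\[
\widehat\cN=\frac1N\sum_{i=0}^{N-1}\sum_{j=1}^Qc_j\,\Phi(U_{iQ+1}+\dots+U_{iQ+j}).
\]
Let $\widehat\cN_2$ be the same statistic computed from $2X$. Define $\widehat\beta(h,\omega)$ as $\log_2(\widehat\cN_2/\widehat\cN)$ truncated to $[0,2]$, and as $1$ if the logarithm is undefined.

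\paragraph{Reduction to independent blocks.} The differences remove the mean, so we may take $\Lambda$ centered. The kernel of $Z_0$ is
\[
g_{\xi,s}(t)=\sum_{j=0}^M(-1)^j\binom Mjk_{\xi,s}(t_0+t+jw).
\]
For $s\le t_0$ it equals $(1-e^{-\xi w})^Me^{-\xi(t_0+t-s)}$. The contribution of $s\le iW$ to $Z_i(t)$ therefore has variance at most $C\sup_\xi(\xi w)^{2M}e^{-2\xi t_0}\le Cn^{-10}$. Deleting these contributions changes $\widehat\cN$ by $O(n^{-3})$ in $L^1$, and we delete them from now on.

The $U_i$ are then independent copies of a symmetric infinitely divisible vector. With $\lambda$ restricted to $0<s\le W$, its Gaussian covariance is $\Sigma=2b\int gg^\top d\lambda$. Its L\'evy measure $\nu$ is the image of $(\mu+\check\mu)\otimes\lambda$ under $(x,\xi,s)\mapsto xg_{\xi,s}$, where $\check\mu$ is the reflection of $\mu$. Let $U^{(t)}$, $t\ge0$, be the L\'evy process whose value at time $1$ has this law.

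The first lemma bounds the influence $\cI_I(y)=\sup_z|Y_I(z+y)-Y_I(z)|$ of one jump.

\begin{lemma}\label{l:inf}
(i) For every cell $I$ of level $\ell$,
\[
\int\cI_I^2\,d\nu\le n^{-4\delta}u_\ell^2,\qquad\sup\langle\nabla Y_I,\Sigma\nabla Y_I\rangle\le n^{-4\delta}u_\ell^2.
\]
(ii) Let $\eta$ be a measure with $\eta(\{|x|>y\})\le Cy^{-\theta}$ for all $y>0$, where $\theta\in[\eps,\beta]$. For the top cell $I$,
\[
\iint\big(\cI_I(xg_{\xi,s})/u_L\big)^{2+2\alpha}\eta(dx)\,d\lambda\le n^{O(\eps)}w^{-\alpha}u_L^{-\theta}.
\]
\end{lemma}

\begin{proof}
The function $\cI_I$ is even and subadditive, and $\lambda$ is invariant under shifts of $s$. Hence we may replace $g$ by $k$, at the cost of a constant. For $\ell=0$ the integral in (i) is bounded, while $u_0^2=n^{2\eps}$.

Let $\ell\ge1$ and $p\ge2$. Given $\xi$, let $j$ be the largest index below $\ell$ with $v_j\le\max\{1,1/\xi\}$. The set of $\xi$ giving a particular $j$ has $\pi$-measure at most $n^{o(1)}v_j^{-\alpha}$. For the cells $J\subset I$ of level $j$ put $\kappa_J=\max_Jk_{\xi,s}$. Since $|f_j|\le2u_j$ and all the $f_i$ are $1$-Lipschitz,
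\[
\cI_I(xk_{\xi,s})\le\frac{v_j}{v_\ell}\sum_J\min\{4u_j,|x|\kappa_J\}.
\]
Minkowski's inequality and the tail bound on $\eta$ give
\[
\int\cI_I(xk_{\xi,s})^p\eta(dx)\le Cu_j^{p-\theta}\Big(\frac{v_j}{v_\ell}\Big)^p\Big(\sum_J\kappa_J^{\theta/p}\Big)^p.
\]
The last sum is at most $Cm$. Indeed, either $j=\ell-1$ and it has $m$ terms, or $\xi v_j>1/m$ and it is dominated by a geometric series. Also $\int\kappa_J^{\theta/p}\xi\,ds\le p/\theta+\xi(v_j-1)\le C$. The integral of the $p$-th power of the sum against $\xi\,ds$ is thus at most $Cm^{p-1}v_\ell/v_j$. Using $u_j=u_\ell(v_j/v_\ell)^{-h}$, we obtain
\begin{equation}\label{infl}
\iint\Big(\frac{\cI_I(xk_{\xi,s})}{u_\ell}\Big)^p\eta(dx)\,d\lambda\le n^{o(1)}m^{p-1}u_\ell^{-\theta}\sum_{j<\ell}\Big(\frac{v_j}{v_\ell}\Big)^{p-1-h(p-\theta)}v_j^{-\alpha}.
\end{equation}
For $p=2+2\alpha$ the exponent of $v_j/v_\ell$ is at least $\alpha$, and (ii) follows. For $p=2$, $\eta=\mu$ and $\theta=\beta$, the right-hand side is
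\[
n^{o(1)}m\,n^{-\eps\beta}\sum_{j<\ell}(v_j/v_\ell)^{1-2h}v_j^{h\beta-\alpha}\le n^{-4\delta}.
\]
Finally, if $b>0$, then $2h\le\min\{1,\alpha\}$. The bound on the partial derivatives gives
\[
\langle\nabla Y_I,\Sigma\nabla Y_I\rangle\le Cv_\ell^{-1}\sum_{0\le t<v_\ell}r(t)\le n^{o(1)}v_\ell^{-2h}\le n^{-4\delta}u_\ell^2.\qedhere
\]
\end{proof}

Fix a cell $I$ of level $\ell\ge1$, and call a jump $y$ \emph{large} if $\cI_I(y)>n^{-\delta}u_\ell$. By Lemma \ref{l:inf}, the large jumps have $\nu$-measure at most $n^{-2\delta}$. Let $V^{(t)}$ be $U^{(t)}$ with the large jumps removed. This process is still symmetric. The next lemma says that it hardly affects the filter, whatever the large jumps are.

\begin{lemma}\label{l:stab}
Fix $A,T,q>0$. Let $t\le T$, and let $S\in\R^w$ be monotone on each of at most $q$ intervals which partition $\{1,\dots,w\}$. With probability at least $1-Cn^{-A}$,
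\[
\Big|Y_I(S+V^{(t)})-\frac1{v_\ell}\sum_{i\in I}f_{\ell-1}(S(i))\Big|\le Cm^{-1/2}u_\ell,
\]
where $C$ does not depend on $S$ or $t$.
\end{lemma}

\begin{proof}
Write $V=V^{(t)}$ and $j=\ell-1$. By (B) and Lemma \ref{l:inf}, $Y_I(S+V)$ is within $2n^{-\delta/2}u_\ell$ of its mean with probability at least $1-Cn^{-A}$. It remains to compute the mean.

For any cell $J$ of any level $i$, symmetry gives $\E Y_J(V)=0$. Hence (A) gives $\E Y_J(V)^2\le Cn^{-4\delta}u_i^2$. Now let $J$ have level $j$, and let $\sigma$ be a constant with $|\sigma|\le4u_j$. Then
\[
\frac{d}{d\sigma}Y_J(\sigma+V)=\frac1{v_j}\sum_{x\in J}\prod_{i<j}f_i'\big(Y_{J_i(x)}(\sigma+V)\big),
\]
where $J_i(x)$ is the cell of level $i$ containing $x$. Each product lies in $[0,1]$. Since $4u_j\le u_i/2$ for $i<j$, the product equals $1$ unless $|Y_{J_i(x)}(V)|>u_i/2$ for some $i<j$. That event has probability at most $Cn^{-4\delta}$. Therefore $\E|Y_J(\sigma+V)-\sigma|\le Cn^{-2\delta}u_j$, and so
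\begin{equation}\label{const}
\E\big|f_j(Y_J(\sigma+V))-f_j(\sigma)\big|\le Cn^{-2\delta}u_j.
\end{equation}
Because $Y_J$ is nondecreasing and $f_j$ is constant beyond $\pm3u_j$, the bound \eqref{const} extends to all $\sigma\in\R$.

Compare $S$ on each cell $J\subset I$ of level $j$ with its minimum and its maximum on $J$, and use monotonicity again. This gives
\[
\Big|\E Y_I(S+V)-\frac1{v_\ell}\sum_{i\in I}f_j(S(i))\Big|\le Cn^{-2\delta}u_j+\frac1m\sum_J\operatorname{osc}_Jf_j(S).
\]
The sum of the oscillations is at most $8qu_j$. Since $u_j\le m^{1/2}u_\ell$ and $m\le2n^{\delta/2}$, the lemma follows.
\end{proof}

The lemma applies when $S$ is a sum of at most $q$ jumps. Indeed, each $g_{\xi,s}$ is a multiple of $e^{-\xi t}$ on each of two intervals. A nonzero sum of $q$ real exponentials has fewer than $q$ critical points. Hence $S$ has at most $q(q+1)$ monotone pieces.

We now show that the filter behaves like a polynomial in the amount of noise. Let $\zeta_1,\dots,\zeta_s$ be independent, with $\zeta_i$ distributed as $U^{(t_i)}$ and $t_i\le T$. For $B\subset[s]=\{1,\dots,s\}$ put
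\[
\zeta_B=\sum_{i\in B}\zeta_i,\qquad\Delta_BF=\sum_{B'\subset B}(-1)^{|B\setminus B'|}F(\zeta_{B'}).
\]

\begin{lemma}\label{l:diff}
For each $A>0$ there is $s_0$, depending only on $A,\eps,\eps_0,\omega$, such that $\E|\Delta_{[s]}\Phi|\le C_{s,T}\,n^{-A}$ for all $s\ge s_0$.
\end{lemma}

\begin{proof}
Call a function \emph{tame} if it has the stated property for every $A$. At level $0$ the function $Y_I$ is linear, hence tame. We claim that if $Y_I$ is tame at level $\ell$, then so is $\chi(Y_I/u_\ell)$, for any smooth $\chi$ which is bounded together with all its derivatives. Taking $\chi=f$ and averaging passes from level $\ell$ to level $\ell+1$. Taking $\chi=\psi$ at level $L$ then proves the lemma.

Put $d_B=\Delta_BY_I/u_\ell$. Then $Y_I(\zeta_B)/u_\ell$ is the sum of $d_{B'}$ over nonempty $B'\subset B$. For a family $\cB$ of nonempty subsets of $[s]$, let
\[
D_{\cB}=\sum_{\cB'\subset\cB}(-1)^{|\cB\setminus\cB'|}\chi\Big(\sum_{B\in\cB'}d_B\Big),\qquad\text{so that}\quad|D_{\cB}|\le C\prod_{B\in\cB}\min\{1,|d_B|\}.
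\]
M\"obius inversion, first over families and then over subsets, shows that $\Delta_{[s]}\chi(Y_I/u_\ell)$ is the sum of $D_{\cB}$ over the families $\cB$ whose union is $[s]$. The number of families depends only on $s$.

Choose $s_1$ so that $\E|d_B|\le Cn^{-A}$ whenever $|B|\ge s_1$. This is possible because $Y_I$ is tame and $u_\ell\ge n^{-1}$. It disposes of all families containing such a set, so suppose that all members of $\cB$ have fewer than $s_1$ elements.

If $\ell=0$, only the family of singletons contributes. By independence it contributes at most $Cn^{-\eps s}$.

Let $\ell\ge1$ and $q=\lceil A/(2\delta)\rceil$. With probability $1-O(n^{-A})$, the vectors $\zeta_1,\dots,\zeta_s$ have at most $q$ large jumps altogether. Condition on these jumps, and apply Lemma \ref{l:stab} to every $\zeta_B$. Outside a further event of probability $O(n^{-A})$, for every $i$ such that $\zeta_i$ has no large jump,
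\[
|Y_I(\zeta_{B\cup\{i\}})-Y_I(\zeta_B)|\le Cm^{-1/2}u_\ell\quad\text{for all }B.
\]
Hence $|d_B|\le Cm^{-1/2}$ for every $B$ containing such an $i$. Since $\cB$ covers $[s]$, at least $(s-q)/s_1$ of its members do so. Thus $|D_{\cB}|\le Cm^{-(s-q)/(2s_1)}$, which is $O(n^{-A})$ for large $s$.
\end{proof}

We take $Q$ to be the value of $s_0$ for $A=10$.

\begin{proposition}\label{p:fixed}
There is $C_0$, depending only on $\eps_0$, such that uniformly over the triplets in $\mathcal C$ satisfying \eqref{tuning},
\[
\PP\Big(|\widehat\beta(h,\omega)-\beta|>n^{C_0\eps}\big(n^{-\omega h\rho}+n^{-R_\omega}\big)\Big)\to0.
\]
\end{proposition}

\begin{proof}
Put $G(t)=\E\Phi(U^{(t)})$, $\cN=\int\Phi\,d\nu$ and $\cN_0=w^{-\alpha}u_L^{-\beta}$. By \eqref{tuning}, $\cN_0\ge cn^{-1-2\eps}$.

\emph{The mean.} Since $\Phi$ vanishes near $0$, we have $G(0)=0$ and $G'(0)=\cN$. The generator of $U^{(t)}$ maps a function $F$ to a function bounded by $Cw\sup\|\nabla^2F\|$. Hence $|G''|\le Cw^2u_L^{-4}\le Cn^4$.

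Take $t_1=\dots=t_Q=x$ and $t_{Q+1}=t$. The $Q$-th difference of $G$ at $t$ with step $x$ equals $\E\Delta_{[Q]}\Phi+\E\Delta_{[Q+1]}\Phi$, which is $O(n^{-10})$ by Lemma \ref{l:diff}. By (D), $G$ is within $Cn^{-10}$ on $[0,Q]$ of a polynomial $P$ of degree less than $Q$. As $P$ is bounded on $[0,Q]$, so is $P''$. Comparing difference quotients with step $n^{-7}$ gives $|G'(0)-P'(0)|\le Cn^{-3}$. Newton's formula gives $P'(0)=\sum_jc_j(P(j)-P(0))$. Therefore
\[
\E\widehat\cN=\sum_{j=1}^Qc_jG(j)=\cN+O(n^{-3}).
\]

\emph{The variance.} By Lemma \ref{l:stab} with $S=0$, $G(j)$ is at most $O(n^{-10})$ plus the probability of a large jump for the top cell. By Markov's inequality and Lemma \ref{l:inf}(ii), this is at most $n^{O(\eps)}\cN_0$. Since $0\le\Phi\le1$, we get $\Var\widehat\cN\le n^{O(\eps)}\cN_0/N$. Note that $N\cN_0=n^{2R_\omega+O(\eps)}$.

\emph{The stable approximation.} Define $\cN^*$ as $\cN$, with $\mu^*$ in place of $\mu$. We have $\Phi(y)=0$ unless the influence of $y$ on $Y$ exceeds $u_L$. Lemma \ref{l:inf}(ii) and \eqref{tails}, with $\theta=\beta-\rho+\eps$, give
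\[
|\cN-\cN^*|\le n^{O(\eps)}n^{-\omega h\rho}\cN_0.
\]
To bound $\cN^*$ from below, consider $s\in(t_0-w,t_0]$ and $\xi\in(w^{-1-\eps/M},w^{-1}]$. By \eqref{band}, this set has $\lambda$-measure at least $n^{-O(\eps)}w^{-\alpha}$. On it, every coordinate of $g_{\xi,s}$ is at least $cw^{-\eps}$. The filter is monotone, and it returns $2u_L$ on the constant vector $2u_L$. Hence $\Phi(xg_{\xi,s})=1$ for $|x|\ge Cw^\eps u_L$, and $\cN^*\ge n^{-O(\eps)}\cN_0$.

\emph{Conclusion.} By Chebyshev's inequality, with probability tending to one,
\[
|\widehat\cN/\cN^*-1|\le n^{O(\eps)}\big(n^{-\omega h\rho}+n^{-R_\omega}\big).
\]
The process $2X$ satisfies the same assumptions with a larger $K$, and its stable measure is $2^\beta\mu^*$. The same bound therefore holds for $\widehat\cN_2/(2^\beta\cN^*)$. If the bound is at most $1/2$, take logarithms. Otherwise use $|\widehat\beta(h,\omega)-\beta|\le2$.
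\end{proof}

The tuning parameters are chosen with crude pilot estimators. The one for $\beta$ is of the spectral type used in \cite{Bel}.

\begin{lemma}\label{l:pilot}
There are estimators $\widetilde\alpha,\widetilde\beta,\widetilde\gamma$ which converge in probability to $\alpha,\beta,\gamma$, uniformly over each class $\mathcal C$, for every $\pi$ with $\alpha<\infty$.
\end{lemma}

\begin{proof}
Let $\zeta=\log\log n$ and $t=\lceil\log n\rceil$, and put
\[
\Psi(x_0,x_1)=-\log|\E\exp\{ix_0X(0)+ix_1X(t)\}|.
\]
Define $\widehat\Psi$ by averaging over the observed pairs $(X(j),X(j+t))$ instead. Let $|x_0|,|x_1|\le2\zeta$. By (A), this average has variance at most $C\zeta^2n^{-1}\sum_{j<n}r(j)\le n^{-c}$. Also $\Psi\le C\zeta^2$. Thus $\widehat\Psi-\Psi=O_\PP(n^{-c/3})$.

With $q(y)=\int_0^{|y|}(1-\cos x)\,dx/x$, the bounds \eqref{tails} give
\[
\Psi(\zeta,0)=\frac{b\zeta^2}4+\int q(\zeta x)\mu(dx)=\frac{b\zeta^2}4+C_\beta(c^++c^-)\zeta^\beta(1+o(1)).
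\]
So we may take
\[
\widetilde\gamma=\frac{\log\widehat\Psi(\zeta,0)}{\log\zeta},\qquad\widetilde\beta=\frac{\log(4\widehat\Psi(\zeta,0)-\widehat\Psi(2\zeta,0))}{\log\zeta}.
\]
Next,
\[
2\Psi(1,0)-\tfrac12\Psi(1,1)-\tfrac12\Psi(1,-1)=\iint\big(1-\cos(xk(0))\big)\big(1-\cos(xk(t))\big)\mu(dx)\,d\lambda .
\]
This is at most $Cr(2t)$. Restricting to $|x|\le1$, $\xi\le1/t$ and $-1/\xi\le s\le0$ shows that it is at least $c\,\pi((0,1/t])$. It therefore equals $t^{-\alpha+o(1)}$. Let $\widetilde\alpha$ be the logarithm of its empirical version divided by $-\log t$. Undefined values are set to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:up}]
It suffices to prove the statement with $2\eps_0$ in place of $\eps_0$. Our estimator takes values in $[0,2]$, so we may assume $R\ge\eps_0$. From $D-\beta\ge\max\{2,2\alpha,\gamma/\alpha\}$ we get $R\le\min\{\rho/2,\alpha,1/\alpha\}$. Hence $\rho\ge\eps_0$ and $\eps_0\le\alpha\le1/\eps_0$.

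Let $h$ be the largest multiple of $\eps$ not exceeding $\min\{1/2,\widetilde\alpha/\widetilde\gamma\}-\eps$. Let $\widetilde R_\omega$ be $R_\omega$ computed from the pilots. Call $\omega\in[\eps,1-2\eps]$ admissible if it is a multiple of $\eps$ and $\widetilde R_\omega\ge\eps$. For such $\omega$, let $J_\omega$ be the closed interval with center $\widehat\beta(h,\omega)$ and radius $n^{-\widetilde R_\omega+(C_0+2)\eps}$. Take the smallest admissible $\omega$ for which the intervals $J_{\omega'}$ with $\omega'\ge\omega$ have a common point. Let $\widehat\beta_n$ be the midpoint of their intersection, truncated to $[0,2]$. If $h<\eps$ or no $\omega$ is admissible, put $\widehat\beta_n=1$.

With probability tending to one, $h_0-3\eps\le h\le h_0$ and $|\widetilde R_\omega-R_\omega|\le\eps$ for all $\omega$. Let $\omega_1$ be the least multiple of $\eps$ with $\omega_1h\rho\ge R_{\omega_1}$. For $h=h_0$, the equation $\omega h\rho=R_\omega$ has the solution $\omega=1/(1+\alpha+h_0(2\rho-\beta))$, and both sides then equal $R$. Hence $R_{\omega_1}=R+O(\eps)$. Since $\omega_1\le1-2R_{\omega_1}$, it follows that $\omega_1$ is admissible when $\eps$ is small.

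There are finitely many pairs $(h,\omega)$. By Proposition \ref{p:fixed}, with probability tending to one, $\beta\in J_\omega$ for all admissible $\omega\ge\omega_1$. Then $\widehat\beta_n\in J_{\omega_1}$, and $|\widehat\beta_n-\beta|\le n^{-R+O(\eps)}$. It remains to take $\eps$ small in terms of $\eps_0$.
\end{proof}

\section{Proofs related to the lower bound}\label{s:low}

\begin{proof}[Proof of Theorem \ref{t:low}]
We may assume $\eps_0<\rho$. Put
\[
\omega=\frac{R+\eps_0/2}{\rho}<1,\qquad y_0=n^{-\omega},\qquad\Delta=\frac{y_0^\rho}{\log n}.
\]
Let $C_1=4/(2-\beta)$, $y_j=2^{-j}y_0$ and $A_j=\{y_{j+1}<|x|\le y_j\}$. Let $J=O(\log n)$ be the first index with $y_J\le n^{-C_1}$. We will choose a small $\eps>0$, and then a large integer $Q$. Constants implied by $O(\eps)$ may now depend on $\alpha$ and $\beta$, but not on $Q$. All measures on $\R$ below are symmetric, so no compensation is needed.

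\emph{Step 1: the two L\'evy measures.} Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density, and let $\mu_0$ have density
\[
c_\beta\int_0^1\phi_\sigma(x)\sigma^{-1-\beta}d\sigma .
\]
Choose $c_\beta$ so that the same integral over $(0,\infty)$ gives $\frac\beta2|x|^{-1-\beta}$. Then $\mu_0$ differs from a stable L\'evy measure by a finite measure. It belongs to the class with constant $K/2$ if $K$ is large. Its density is comparable to $|x|^{-1-\beta}$ on $[-1,1]$. Put
\[
\eta(dx)=\tfrac\beta2|x|^{-1-\beta}\big((y_0/|x|)^\Delta-1\big)\1_{\{|x|\le y_0\}}dx,
\]
and let $\eta_j$ be the restriction of $\eta$ to $[-y_j,y_j]$. For $j\le J$ and $2\le q\le Q$, the $q$-th moment of $\eta_j$ is $O(\Delta(j+1)y_j^{q-\beta})$. Rescale $A_j$ to a fixed set and take a basis dual to the even monomials. This produces a signed measure $P_j$ on $A_j$ which has the same moments of orders $2,\dots,Q$ as $\eta_j$, and which satisfies $|P_j|\le C\Delta(j+1)\mu_0$. Define
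\[
\mu_1=\mu_0+\eta-P_0 .
\]
This is a positive measure. Compare it with the stable measure of density $\frac\beta2y_0^\Delta|x|^{-1-\beta-\Delta}$, and note that $y_0^\Delta\to1$. The left-hand side of \eqref{class} exceeds its value for $\mu_0$ by at most
\[
C\Delta\max\{y,y_0\}^{-\beta}\big(1+\log_+(y/y_0)\big)\le C\Delta y_0^{-\rho}y^{\rho-\beta}=o(1)y^{\rho-\beta}.
\]
Hence $\mu_1$ is in the class, with index $\beta+\Delta$. This proves (i).

For $j<J$ let $\theta_j=\eta|_{A_j}+P_{j+1}-P_j$. Its moments of orders $1,\dots,Q$ vanish. For $j\le J$ let $B_j$ be the restriction of $\mu_0/4$ to $A_j\cup A_{j+1}$. Its mass $\|B_j\|$ is at most $Cy_j^{-\beta}$, and $|\theta_j|\le Cy_0^\rho B_j$. For $i=0,1$ we have a decomposition into positive measures,
\begin{equation}\label{dec}
\mu_i=\tfrac12\mu_0+\mu'+\sum_{j<J}(B_j+i\theta_j)+\big(B_J+i(\eta_J-P_J)\big),
\end{equation}
where $\mu'$ does not depend on $i$. The sample splits into corresponding independent parts.

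\emph{Step 2: a common Gaussian noise.} Regard $k=k_{\xi,s}$ as a vector in $\R^n$. Let $h_0=\min\{1/2,\alpha/\gamma\}$, $h=h_0+\eps$ and $\bar\xi=\min\{\xi,1\}$. Put
\[
u(\xi)=n^{-\eps}\bar\xi^{\,h},\qquad\Sigma=\int u(\xi)^{2-\gamma}kk^\top d\lambda .
\]
We claim that
\begin{equation}\label{lev}
\Sigma\succeq cn^{-2\eps}I,\qquad u(\xi)^2kk^\top\preceq Cn^{-\eps\gamma}\Sigma\quad\text{for all }(\xi,s).
\end{equation}
The matrix $\Sigma$ is Toeplitz. Its symbol, at a frequency $\vartheta$ in the fundamental interval around $0$, satisfies
\[
S(\vartheta)\asymp\int u(\xi)^{2-\gamma}\frac{\bar\xi}{\bar\xi^2+\vartheta^2}\,\pi(d\xi)\ge cn^{-\eps(2-\gamma)}.
\]
This proves the first bound. The Fourier series of $k$, extended to all integers, satisfies $|\widehat k(\vartheta)|^2\le C/(\bar\xi^2+\vartheta^2)$. By the Cauchy--Schwarz inequality,
\[
kk^\top\preceq C\Big(\int\frac{d\vartheta}{(\bar\xi^2+\vartheta^2)S(\vartheta)}\Big)\Sigma .
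\]
If $h_0=1/2$, the integral is at most $Cn^{\eps(2-\gamma)}/\bar\xi$, which suffices.

If $h_0<1/2$, take $\eps$ so small that $h<1/2$. In the formula for $S$, keep only $\xi\in(|\vartheta|^{1+c},|\vartheta|]$, with $c$ small. By \eqref{band} and $\alpha<h\gamma$, we get $S(\vartheta)\ge c'n^{-\eps(2-\gamma)}|\vartheta|^{2h-1}$. The integral is then at most $Cn^{\eps(2-\gamma)}\bar\xi^{-2h}$, and \eqref{lev} follows.

If $b=1$, the Gaussian part of the sample has covariance $\Gamma=\Sigma$. If $b=0$, consider the part coming from $\frac12\mu_0$. Given the marks $(\sigma,\xi,s)$ of its jumps, it is Gaussian with covariance $\Gamma=\sum\sigma^2kk^\top$. The terms with $u(\xi)/2<\sigma\le u(\xi)$ have total expectation $c\Sigma$, and by \eqref{lev} each is at most $Cn^{-\eps\gamma}\Sigma$. Apply (C) after conjugating by $\Sigma^{-1/2}$. In both cases the sample contains an independent summand which is conditionally $N(0,\Gamma)$, has the same law under both hypotheses, and satisfies
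\begin{equation}\label{Gam}
\PP(\Gamma\succeq c_1\Sigma)\to1\quad\text{for some }c_1>0.
\end{equation}

\emph{Step 3: negligible jumps.} Let $\Omega$ be the set of $(\xi,s)$ with $\max_{1\le t\le n}k_{\xi,s}(t)>n^{-C_1}$. For each $\xi$,
\begin{equation}\label{Om}
\int\1_\Omega(\xi,s)\,\xi\,ds\le C(1+n\bar\xi)\log n .
\end{equation}
Since $\int k(t)\,d\lambda=1$, we have $\int_{\Omega^c}|k|^2d\lambda\le n^{1-C_1}\le n^{-1}$. The last measure in \eqref{dec} has second moment $O(n^{-4})$. Delete all its jumps, and delete the jumps of the measures $B_j+i\theta_j$ with $(\xi,s)\notin\Omega$. The deleted vector is independent of the rest and has mean squared norm $O(n^{-1})$. By \eqref{lev} and \eqref{Gam}, the deletion changes each law by $o(1)$ in total variation.

\emph{Step 4: blurring the remaining jumps.} Jumps of size $0$ do not affect the sample. We may therefore replace $B_j$ and $\theta_j$ by
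\[
B_j^\circ=B_j+\|B_j\|\delta_0,\qquad\theta_j^\circ=\theta_j-\theta_j(\R)\delta_0 .
\]
Now $|\theta_j^\circ|\le Cy_0^\rho B_j^\circ$, and the moments of $\theta_j^\circ$ of orders $0,\dots,Q$ vanish. In particular, the positions $(j,\xi,s)$ of the jumps have the same law under both hypotheses.

Let $\eps_1=3\eps/(2-\beta)>\eps$. To a jump at $(j,\xi,s)$ assign the number
\[
\sigma_j(\xi)=n^\eps y_j\,\1_{\{y_j\le n^{-\eps_1}u(\xi)\}}\le u(\xi),
\]
and put $\Gamma'=\sum\sigma_j(\xi)^2kk^\top$, summed over the jumps. A geometric sum gives
\[
\sum_j\|B_j^\circ\|\sigma_j(\xi)^2\le Cn^{-\eps}u(\xi)^{2-\beta}\le Cn^{-\eps}u(\xi)^{2-\gamma}.
\]
Hence $\E\Gamma'\preceq Cn^{-\eps}\Sigma$. By \eqref{lev}, (C) and \eqref{Gam}, we have $\Gamma'\preceq\Gamma$ with probability tending to one.

Let $\Pi_i$ be the Poisson process obtained under hypothesis $i$ by adding independent $N(0,\sigma_j(\xi)^2)$ noise to each jump size $x$. Denote the new sizes by $\widetilde x$. Given the positions, the sizes $x$ and $\Gamma$, on the event $\Gamma'\preceq\Gamma$,
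\[
\sum xk+N(0,\Gamma)\overset d=\sum\widetilde xk+N(0,\Gamma-\Gamma').
\]
The right-hand side is generated from $\Pi_i$ by a randomization which does not depend on $i$. The other parts of the sample have the same law under both hypotheses. It thus suffices to show that the total variation distance between $\Pi_0$ and $\Pi_1$ tends to $0$.

\emph{Step 5: the distance between the Poisson processes.} The square of this distance is at most the $\chi^2$-divergence between the intensities, namely
\[
\sum_{j<J}\int_\Omega\chi_j(\xi)\,d\lambda,\qquad\chi_j(\xi)=\int\frac{(\theta_j^\circ*\phi_\sigma)^2}{B_j^\circ*\phi_\sigma},\quad\sigma=\sigma_j(\xi).
\]
If $\sigma=0$, there is no convolution and $\chi_j\le Cy_0^{2\rho}y_j^{-\beta}$. If $\sigma=n^\eps y_j$, use $B_j^\circ*\phi_\sigma\ge\|B_j\|\phi_\sigma$ and expand the exponential below. The vanishing moments give
\[
\chi_j\le\frac1{\|B_j\|}\iint e^{xx'/\sigma^2}\theta_j^\circ(dx)\theta_j^\circ(dx')\le Cy_j^{-\beta}n^{-2\eps Q}.
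\]
By \eqref{Om}, the terms with $\sigma>0$ contribute $o(1)$ once $Q$ is large.

The terms with $\sigma=0$ have $\xi<x_j:=(n^{\eps+\eps_1}y_j)^{1/h}$. Here $x_j<1$ for small $\eps$, and $x_j=n^{O(\eps)}y_j^{1/h_0}$. Suppose that $\alpha<\infty$. By \eqref{Om} and \eqref{pi}, these terms contribute at most
\[
Cy_0^{2\rho}\log n\sum_jy_j^{-\beta}(1+nx_j)\,\pi((0,x_j])\le n^{O(\eps)}y_0^{2\rho}\sum_j\big(y_j^{\alpha/h_0-\beta}+ny_j^{D-\beta}\big).
\]
Since $\alpha/h_0\ge\beta$ and $D>\beta$, this is at most
\[
n^{O(\eps)}\big(y_0^{2\rho}+ny_0^{2\rho+D-\beta}\big).
\]
We have $\omega(2\rho+D-\beta)=\omega\rho/R>1$, so the bound tends to $0$ for small $\eps$. If $\alpha=\infty$, then $h_0=1/2$, and the same bound holds with $\alpha$ replaced by any finite number $\alpha'\ge1$. Taking $\alpha'$ large gives the same conclusion. This proves (ii).
\end{proof}

\section{Proofs related to intermittency}\label{s:pint}

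\begin{proof}[Proof of Proposition \ref{p:int}]
For $j\ge2$, the $j$-th cumulant of $X^*(T)$ is the $j$-th cumulant of the law with triplet $(a,b,\mu)$, multiplied by
\[
\int\Big(\int_0^Tk_{\xi,s}(t)\,dt\Big)^jd\lambda\asymp T\int\min\{T,1/\xi\}^{j-1}\pi(d\xi)=T^{\max\{1,j-\alpha\}+o(1)}.
\]
The first factor is positive for even $j$. The $q$-th moment is the sum of products of cumulants over the partitions of $\{1,\dots,q\}$ into blocks of sizes $q_i\ge2$. Each product is at most $T^{q-\sum_i\min\{q_i-1,\alpha\}+o(1)}$ in absolute value.

Let $\alpha<\infty$, and let $q>2\alpha$ be even. Consider a partition with at least two blocks. If some $q_i-1\ge\alpha$, the sum in the exponent exceeds $\alpha$. Otherwise the sum is at least $q/2>\alpha$. So the partition with one block dominates, and $\tau(q)=q-\alpha$.

If $\alpha=\infty$, every cumulant is $O(T)$ and the variance is of order $T$. The partitions into pairs then dominate, and $\tau(q)=q/2$.
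\end{proof}

\end{document}
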